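# A Short Proof of the Inner Bound for Broadcast Channels with Two Confidential Messages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the rate equivocation inner bound of Xu, Cao, and Chen for discrete memoryless broadcast channels with one common and two confidential messages. The proof first fixes an ordinary Marton code, built without regard to secrecy and run at its largest sum rate. Each receiver decodes its own message, so guessing the other message would amount to decoding both, and a strong converse estimate makes this unlikely. Relabeling the messages then gives the required equivocations. The argument needs no analysis of how the selected codewords are distributed within a codebook, no resolvability theorem, no Fourier–Motzkin elimination, and no time sharing. It also gives strong secrecy.

## I. Introduction

A wireless signal reaches every receiver in range, so a user who is entitled to one message may overhear another. Shannon [1] showed that perfect secrecy on a noiseless link costs a key as long as the message. Wyner [2] found that channel noise can take the place of the key. Csiszár and Körner [3] then determined the trade-off between rate and equivocation for a broadcast channel with one common and one confidential message.

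Liu, Marić, Spasojević, and Yates [4] let each receiver have a confidential message and required perfect secrecy. Xu, Cao, and Chen [5] added a common message and allowed arbitrary equivocation rates. Their main result [5, Theorem 1] is an achievable region that unifies those of [3] and [4] with the region of Marton [6] and Gel'fand and Pinsker [7].

The difficulty in proving such a result is that a Marton encoder chooses its two codewords jointly. Changing one message can change both codewords, and the chosen words need not be uniform in their bins. The existing secrecy proofs analyze this selection. In this paper we show that the analysis can be avoided, because the equivocation follows from the sum rate and the reliability of the code.

Section II describes the model and the earlier proofs. Section III states the inner bound and explains the argument, which is carried out in Appendix I. Section IV briefly treats the outer bounds of [5], and Section V concludes.

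## II. Problem Formulation and Previous Results

### A. Problem Statement

The channel $p(y_1,y_2|x)$ is memoryless and has finite alphabets. Boldface letters denote sequences of length $n$, logarithms are binary, and $[x]^+=\max\{x,0\}$. For $j\in\{1,2\}$ we put $\bar\jmath=3-j$.

A stochastic encoder maps independent uniform messages $W_i\in\mathcal M_i$, $i=0,1,2$, to $\mathbf X$. Receiver $j$ estimates $(W_0,W_j)$ from $\mathbf Y_j$. A quintuple $(R_0,R_1,R_2,R_{e1},R_{e2})$ is *achievable* if there is a sequence of codes whose average error probabilities tend to zero and for which

$$\frac1n\log|\mathcal M_i|\to R_i,\qquad \liminf_{n\to\infty}\frac1nH(W_j|\mathbf Y_{\bar\jmath})\ge R_{ej}.$$

The code is fixed and known to both receivers.

Following [5], let $\mathcal Q_1$ be the set of finite-valued $Z=(U,V_1,V_2,X,Y_1,Y_2)$ with law $p(u,v_1,v_2)p(x|u,v_1,v_2)p(y_1,y_2|x)$. Its subset $\mathcal Q_2$ is defined by the chain $U\to V_1V_2\to X$, and its subset $\mathcal Q_3$ by the independence of $V_1$ and $V_2$. For $Z\in\mathcal Q_1$, write

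$$m=\min_j I(U;Y_j),\qquad a_j=I(V_j;Y_j|U),\qquad c=I(V_1;V_2|U),\qquad S=a_1+a_2-c,$$

$$d_j=I(V_1V_2;Y_j|U),\qquad e_j=I(V_j;Y_j|U)-I(V_j;Y_{\bar\jmath}V_{\bar\jmath}|U).$$

### B. Related Work

The proof in [5] extends the double binning of [4]. Its encoder has two cases, and its error analysis uses the mutual covering argument of [8] and Fourier–Motzkin elimination. Its equivocation analysis uses two estimates modeled on [4] and an auxiliary decoder at the unintended receiver. A convexity argument from [3] supplies the rest of the region.

That proof also treats the selected codeword as uniform over its codebook. Goldfeld, Kramer, and Permuter [9] pointed out that claims of this kind need justification when the codebook is known to the eavesdropper. They proved a uniform approximation lemma for a likelihood encoder and used it to obtain an inner bound under leakage constraints.

For the region of [4], strong secrecy was obtained through resolvability by Bjelaković, Mohammadi, and Stańczak [10]. Belzig, Ghosal, Salek, and Smith [11] recently extended this to quantum outputs, using double binning and a bipartite resolvability theorem for the selected pair. With an external eavesdropper, secrecy for Marton-type codes has been derived from the output statistics of random binning [12] and from the randomness already present in Marton's bins [13].

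We borrow two devices.

- The rule for selecting a pair of codewords, and its analysis by Jensen's inequality, are due to Yassaee, Aref, and Gohari [14]. Lemma 1 below is a version of their proof of Marton's theorem.
- The collision estimate in Lemma 2 is the privacy amplification argument of Bennett, Brassard, Crépeau, and Maurer [15]. Hashing on top of a transmission code goes back to Csiszár [16]. It was developed for the model of [3] by Matsumoto and Hayashi [17], and with a truncated likelihood-ratio bound by Tyagi and Vardy [18].

What is new here, to our knowledge, is to bound the guessing probability for the *pair* of private indices and use identity (4) below. This lets the hashing argument handle two confidential messages on a fixed Marton code.

## III. An Achievable Rate Equivocation Region

**Theorem 1.** *Let $Z\in\mathcal Q_1$. A non-negative quintuple is achievable if, for $j=1,2$,*

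$$R_0\le m,\qquad R_0+R_j\le m+a_j,\tag{1}$$

$$R_0+R_1+R_2\le m+S,\tag{2}$$

$$R_{ej}\le\min\{R_j,[e_j]^+\}.\tag{3}$$

*Proof:* See Appendix I.

This contains [5, Theorem 1], which has $\mathcal Q_2$ in place of $\mathcal Q_1$ and $e_j$ in place of $[e_j]^+$.

The proof rests on one identity. The chain rule gives $I(V_1;Y_2V_2|U)=c+d_2-a_2$, and symmetrically for the other receiver. Hence

$$e_1=S-d_2,\qquad e_2=S-d_1.\tag{4}$$

To see what (4) means, take a Marton code whose private indices $K_1,K_2$ have total rate $S$. Given the common index, receiver 2 can learn about $nd_2$ bits of the pair $(K_1,K_2)$. About $n(S-d_2)=ne_1$ bits therefore remain unknown to it. Since it decodes $K_2$, all of this uncertainty lies in $K_1$.

When the messages do not fill the indices, we pad them with random bits and permute the labels. The permutation plays the part of Wyner's binning, but it is chosen after the code is fixed and has no effect on reliability.

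*Remark 1:* Appendix I is self-contained. Beyond elementary properties of entropy, it uses only the inequalities of Markov, Chebyshev, and Jensen. The secrecy analysis is the single Lemma 2, which involves neither bins nor a random codebook.

Three special cases follow at once.

### A. Csiszár and Körner's region

Take $V_2$ constant and $R_2=0$. Then $S=a_1$ and $e_1=I(V_1;Y_1|U)-I(V_1;Y_2|U)$, which gives the direct part of [3, Theorem 1].

### B. Liu et al.'s region

Take $R_0=0$ and $R_j=R_{ej}\le e_j$. Conditions (1) and (2) hold because $e_j\le a_j$ and, by (4), $e_1+e_2\le 2S-a_1-a_2\le S$. This gives [4, Theorem 4].

### C. Gel'fand and Pinsker's region

Take $R_{e1}=R_{e2}=0$. Because of the positive part, (3) then holds for every $Z$, and (1)–(2) are the region of [7].

## IV. Outer Bounds

For completeness we include the companion result [5, Theorem 2], with the vanishing error terms of its proof made explicit. Here the auxiliary variables are those of [5] and the key identity is that of [3]. We only shorten the bookkeeping.

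**Theorem 2.** *If a quintuple is achievable, then $R_{ej}\le R_j$. Moreover, for every $\epsilon>0$ there is a $Z\in\mathcal Q_3$, and also a $Z\in\mathcal Q_2$, for which (1) and the following inequalities hold to within $\epsilon$ for $j=1,2$:*

$$R_0+R_1+R_2\le m+a_j+I(V_{\bar\jmath};Y_{\bar\jmath}|V_jU),\tag{5}$$

$$R_{ej}\le I(V_j;Y_j|C)-I(V_j;Y_{\bar\jmath}|C)\quad\text{for } C=U \text{ and } C=(U,V_{\bar\jmath}).\tag{6}$$

*Proof:* See Appendix II.

## V. Conclusion

The two equivocation bounds of Xu, Cao, and Chen equal Marton's private sum rate minus the information that the unintended receiver gets about both codewords. Read in this way, their whole region is reached by fixing an ordinary broadcast code and relabeling its messages.

## Appendix I. Proof for Theorem 1

Put $\delta=n^{2/3}$. On sequences, $p$ denotes the $n$-fold product of the law of $Z$.

### A. A code without secrecy

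**Lemma 1.** *Let $0\le r_j\le a_j$ and $r_1+r_2=S$, and put*

$$b_0=\lfloor nm-2\delta\rfloor^+,\qquad b_j=\lfloor nr_j-3\delta\rfloor^+ .$$

*One can assign words $\mathbf u(k_0),\mathbf v_1(k),\mathbf v_2(k)$ to all $k=(k_0,k_1,k_2)$, $k_i\in\{0,1\}^{b_i}$, and choose decoders $\psi_1,\psi_2$ with the following property. Let $K$ be uniform, let $\mathbf U,\mathbf V_1,\mathbf V_2$ be its words, and send $\mathbf X\sim p(\mathbf x|\mathbf U,\mathbf V_1,\mathbf V_2)$. Then, with probability tending to one, for $j=1,2$,*

$$\psi_j(\mathbf Y_j)=(K_0,K_j)\quad\text{and}\quad p(\mathbf Y_j|\mathbf U,\mathbf V_1,\mathbf V_2)\le 2^{nd_j+\delta}\,p(\mathbf Y_j|\mathbf U).\tag{7}$$

*Proof:* Define the information density

$$\imath(\alpha;\beta|\omega)=\log\frac{p(\alpha,\beta|\omega)}{p(\alpha|\omega)p(\beta|\omega)},$$

with value $-\infty$ when $p(\alpha,\beta,\omega)=0$. If $\beta,\omega$ are fixed and $\alpha$ is drawn from $p(\cdot|\omega)$, then

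$$\mathbb E\,2^{\imath(\alpha;\beta|\omega)}\le1,\qquad\text{and so}\qquad \Pr\{\imath(\alpha;\beta|\omega)\ge\lambda\}\le2^{-\lambda}.\tag{8}$$

Call $(\mathbf u,\mathbf v_1,\mathbf v_2,\mathbf y_1,\mathbf y_2)$ *typical* if the seven densities

$$\imath(\mathbf v_1;\mathbf v_2|\mathbf u),\qquad \imath(\mathbf u;\mathbf y_j),\qquad \imath(\mathbf v_j;\mathbf y_j|\mathbf u),\qquad \imath(\mathbf v_1\mathbf v_2;\mathbf y_j|\mathbf u)\qquad(j=1,2)$$

are within $\delta$ of their means under $p$. By Chebyshev's inequality, the atypical tuples have $p$-probability $\eta_n\to0$. A typical tuple satisfies the inequality in (7).

**Codebook Generation:** Draw the words $\mathbf u(k_0)$ independently from $p(\mathbf u)$. For each $j$ and each $(k_0,k_j)$, draw a bin of

$$L_j=\lceil2^{n(a_j-r_j)+\delta}\rceil$$

independent words from $p(\mathbf v_j|\mathbf u(k_0))$. Then, independently for each $k$, select $\mathbf v_1(k)$ from the bin of $(k_0,k_1)$ and $\mathbf v_2(k)$ from the bin of $(k_0,k_2)$. Each pair is selected with probability proportional to its weight $2^{\imath(\mathbf v_1;\mathbf v_2|\mathbf u(k_0))}$. If all weights vanish, take the first pair. These selections are part of the code.

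**Decoding:** Receiver $j$ says that $(k_0,k_j)$ *fits* if $\imath(\mathbf u(k_0);\mathbf y_j)\ge nm-\delta$ and some word $\mathbf v$ in its bin has $\imath(\mathbf v;\mathbf y_j|\mathbf u(k_0))\ge na_j-\delta$. It outputs the pair that fits if there is exactly one, and a fixed pair otherwise.

**Analysis of Error Probability:** Fix the transmitted $k$ and average over the code. Condition on $\mathbf u(k_0)=\mathbf u$, and let $(\mathbf v_1,\mathbf v_2)$ have weight $f>0$.

Suppose these two words occupy a given pair of positions in the two bins. Every other pair of positions involves a fresh word, so its mean weight is at most $1$ by (8). By Jensen's inequality for $1/x$, the given positions are selected with probability at least $f/(f+L_1L_2)$. Summing over the $L_1L_2$ pairs of positions shows that $(\mathbf v_1,\mathbf v_2)$ is selected with probability at least

$$L_1L_2\,p(\mathbf v_1|\mathbf u)p(\mathbf v_2|\mathbf u)\,\frac{f}{f+L_1L_2}=\frac{p(\mathbf v_1,\mathbf v_2|\mathbf u)}{1+f/(L_1L_2)}.$$

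Now $L_1L_2\ge2^{nc+2\delta}$, while $f\le2^{nc+\delta}$ for a typical tuple. Each typical tuple therefore occurs with at least $1/(1+2^{-\delta})$ times its $p$-probability. So the actual tuple is typical except with probability at most $\eta_n+2^{-\delta}$. When it is typical, the correct pairs fit.

The other words $\mathbf u(k_0')$ are independent of $\mathbf Y_j$. Given $\mathbf u(k_0)$, so are the words in the other bins $(k_0,k_j')$. By (8), a wrong pair fits at receiver $j$ with probability at most

$$(2^{b_0}-1)\,2^{\delta-nm}+(2^{b_j}-1)L_j\,2^{\delta-na_j}\le3\cdot2^{-\delta}.$$

Thus (7) fails with average probability at most $\eta_n+7\cdot2^{-\delta}$. Fix a code that does at least as well as the average. ∎

### B. Equivocation from the sum rate

**Lemma 2.** *Let $K_0,K_1,K_2$ be independent uniform strings of $b_0,b_1,b_2$ bits, and let $Y$ be finite-valued with conditional law $P(y|k)$. Suppose that, for some function $g$, conditional pmf $Q$, and real number $D$, the event*

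$$G=\{\,g(Y)=K_2\ \text{ and }\ P(Y|K)\le2^D\,Q(Y|K_0)\,\}$$

*has probability $\theta>0$. Put $\gamma=b_1+b_2-D$. For every integer $0\le t\le b_1$ there is a permutation $\pi$ of $\{0,1\}^{b_1}$ such that the first $t$ bits $A$ of $\pi(K_1)$ satisfy*

$$H(A|K_0,Y)\ \ge\ \theta\log\frac{\theta}{2^{-t}+2^{-\gamma}}\ \ge\ \theta\min\{t,\gamma\}-2.\tag{9}$$

*Proof:* Let $P_G$ denote probability conditioned on $G$. On $G$ the value of $K_2$ is determined by $Y$, so for all $k_0,k_1,y$,

$$P_G(k_0,k_1,y)\le\theta^{-1}\,2^{-(b_0+b_1+b_2)}\,2^DQ(y|k_0)=\theta^{-1}2^{-\gamma}\cdot2^{-b_0}Q(y|k_0).$$

Under $P_G$, let $K_1'$ be a conditionally independent copy of $K_1$ given $(K_0,Y)$. Multiplying the last display by $P_G(k_1|k_0,y)$ and summing gives

$$P_G\{K_1'=K_1\}\le\theta^{-1}2^{-\gamma}.$$

A uniformly random permutation gives two distinct strings the same first $t$ bits with probability $(2^{b_1-t}-1)/(2^{b_1}-1)\le2^{-t}$. Hence there is a $\pi$ for which the first $t$ bits $A'$ of $\pi(K_1')$ satisfy

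$$P_G\{A'=A\}\le\theta^{-1}2^{-\gamma}+2^{-t}\le\theta^{-1}(2^{-\gamma}+2^{-t}).$$

The left side is the $P_G$-mean of $P_G(A|K_0,Y)$. Conditioning on whether $G$ occurs and applying Jensen's inequality, we get

$$H(A|K_0,Y)\ge\theta\,\mathbb E_G\big[-\log P_G(A|K_0,Y)\big]\ge-\theta\log P_G\{A'=A\}.$$

This proves the first inequality in (9). The second follows from $2^{-t}+2^{-\gamma}\le2^{1-\min\{t,\gamma\}}$ and $\theta\log\theta\ge-1$. ∎

### C. Completion of the proof

**Rate Splitting:** If $S<0$, then (2)–(4) give $R_{e1}=R_{e2}=0$ and $R_0+R_1+R_2\le m$. The quintuple then also satisfies (1)–(3) with $V_1,V_2$ constant. So we may assume $S\ge0$.

Put $\tau=m-R_0\ge0$, so that $R_j\le a_j+\tau$ and $R_1+R_2\le S+\tau$. Comparing the terms one by one shows that

$$r_1:=\max\{0,\ S-a_2,\ R_1-\tau\}\ \le\ \min\{S,\ a_1,\ S-R_2+\tau\}.$$

With $r_2=S-r_1$, this says that $0\le r_j\le a_j$ and $R_j-r_j\le\tau$ for both $j$. The sum of the two differences $R_j-r_j$ is also at most $\tau$. Therefore

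$$R_0+[R_1-r_1]^++[R_2-r_2]^+\le m.\tag{10}$$

By (4) we also have

$$r_j\ge S-a_{\bar\jmath}\ge S-d_{\bar\jmath}=e_j.\tag{11}$$

Fix the code of Lemma 1 for $r_1,r_2$, and put $t_j=\min\{\lfloor nR_j\rfloor,b_j\}$. By (7), Lemma 2 applies with

$$Y=\mathbf Y_2,\qquad Q(\mathbf y|k_0)=p(\mathbf y|\mathbf u(k_0)),\qquad D=nd_2+\delta,\qquad t=t_1,$$

and with $g$ the second component of $\psi_2$. Here $\theta\to1$, and $\gamma=ne_1-o(n)$ by (4). Let $\pi_1$ be the resulting permutation. Define $\pi_2$ by exchanging the two users.

**Encoding and Decoding:** Let $W_j=(W_{jj},W_{j0})$, where $W_{jj}$ has $t_j$ bits. By (10), the $b_0=nm-o(n)$ bits of $K_0$ contain three disjoint fields of lengths

$$nR_0-o(n),\qquad n[R_1-r_1]^+-o(n),\qquad n[R_2-r_2]^+-o(n).$$

These carry $W_0$, $W_{10}$, and $W_{20}$, so the message rates tend to $R_0,R_1,R_2$. The encoder fills the rest of $K_0$ with fresh uniform bits. It pads $W_{jj}$ to length $b_j$ with further fresh uniform bits and applies $\pi_j^{-1}$ to obtain $K_j$. It then sends $K$ with the code of Lemma 1.

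Whatever the permutations are, $K$ is uniform. Thus $(K,\mathbf Y_1,\mathbf Y_2)$ has exactly the law it has in Lemma 1. With probability tending to one, receiver $j$ recovers $(K_0,K_j)$ and hence $(W_0,W_j)$.

**Equivocation:** The string $W_{jj}$ consists of the first $t_j$ bits of $\pi_j(K_j)$. By (9) and (11),

$$H(W_j|\mathbf Y_{\bar\jmath})\ge H(W_{jj}|K_0,\mathbf Y_{\bar\jmath})\ge n\min\{R_j,r_j,e_j\}-o(n)=n\min\{R_j,e_j\}-o(n).$$

Since entropy is non-negative, every $R_{ej}$ allowed by (3) is achieved. This proves Theorem 1. ∎

*Remark 2 (strong secrecy):* Suppose $0<R_j\le e_j$. By (11) we may take $W_j=W_{jj}$, and we may shorten it by $o(n)$ bits so that $t_j\le\gamma-\delta$. The first bound in (9) then gives

$$I(W_j;\mathbf Y_{\bar\jmath})\le(1-\theta)t_j-\theta\log\theta+\log(1+2^{-\delta}).$$

By Hoeffding's inequality, $\eta_n$ and hence $1-\theta$ are at most $e^{-\Omega(n^{1/3})}$. So the unnormalized leakage tends to zero.

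## Appendix II. Proof of the Outer Bounds in Theorem 2

The bound $R_{ej}\le R_j$ is immediate. Given a code, let $J$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Set

$$T=(J,Y_1^{J-1},Y_{2,J+1}^n),\qquad U=(W_0,T),\qquad V_j=W_j,\qquad (X,Y_1,Y_2)=(X_J,Y_{1J},Y_{2J}).$$

Then $Z\in\mathcal Q_3$. Replacing $V_j$ by $(U,V_j)$ gives a member of $\mathcal Q_2$ and changes none of the bounds.

For a collection $B$ of messages, put

$$s(B)=\tfrac1nH(\mathbf Y_j|B)-H(Y_j|B,T).$$

This is non-negative because conditioning reduces entropy. It does not depend on $j$, as one sees by summing over $i$ the identity

$$H(Y_1^{i},Y_{2,i+1}^n|B)-H(Y_1^{i-1},Y_{2,i}^n|B)=H(Y_{1i}|B,Y_1^{i-1},Y_{2,i+1}^n)-H(Y_{2i}|B,Y_1^{i-1},Y_{2,i+1}^n).$$

For any message $W$, the definition of $s$ gives

$$\tfrac1nI(W;\mathbf Y_j|B)=I(W;Y_j|B,T)+s(B)-s(B,W).\tag{12}$$

Since $\frac1nH(\mathbf Y_j)\le H(Y_j)$, we also have $\frac1nI(W_0;\mathbf Y_j)\le I(U;Y_j)-s(W_0)$. Fano's inequality now yields, up to $o(1)$,

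$$\begin{aligned}
R_0&\le m-s(W_0),\\
R_j&\le a_j+s(W_0)-s(W_0,W_j),\\
R_{\bar\jmath}&\le I(V_{\bar\jmath};Y_{\bar\jmath}|V_jU)+s(W_0,W_j)-s(W_0,W_1,W_2).
\end{aligned}$$

The three partial sums give (1) and (5).

Finally, let $B=W_0$ or $B=(W_0,W_{\bar\jmath})$. Receiver $\bar\jmath$ decodes $B$ and receiver $j$ decodes $W_j$, so

$$H(W_j|\mathbf Y_{\bar\jmath})\le H(W_j|B,\mathbf Y_{\bar\jmath})+o(n)\le I(W_j;\mathbf Y_j|B)-I(W_j;\mathbf Y_{\bar\jmath}|B)+o(n).$$

On substituting (12), the $s$ terms cancel and (6) follows. ∎

## References

[1] C. E. Shannon, "Communication theory of secrecy systems," *Bell Syst. Tech. J.*, vol. 28, 1949.

[2] A. D. Wyner, "The wire-tap channel," *Bell Syst. Tech. J.*, vol. 54, 1975.

[3] I. Csiszár and J. Körner, "Broadcast channels with confidential messages," *IEEE Trans. Inf. Theory*, vol. 24, 1978.

[4] R. Liu, I. Marić, P. Spasojević, and R. D. Yates, "Discrete memoryless interference and broadcast channels with confidential messages: Secrecy rate regions," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

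[5] J. Xu, Y. Cao, and B. Chen, "Capacity bounds for broadcast channels with confidential messages," arXiv:0805.4374, 2008.

[6] K. Marton, "A coding theorem for the discrete memoryless broadcast channel," *IEEE Trans. Inf. Theory*, vol. 25, 1979.

[7] S. I. Gel'fand and M. S. Pinsker, "Capacity of a broadcast channel with one deterministic component," *Probl. Inf. Transm.*, vol. 16, 1980.

[8] A. El Gamal and E. C. van der Meulen, "A proof of Marton's coding theorem for the discrete memoryless broadcast channel," *IEEE Trans. Inf. Theory*, vol. 27, 1981.

[9] Z. Goldfeld, G. Kramer, and H. H. Permuter, "Broadcast channels with privacy leakage constraints," arXiv:1504.06136.

[10] I. Bjelaković, J. Mohammadi, and S. Stańczak, "Strong secrecy and stealth for broadcast channels with confidential messages," arXiv:1510.09091.

[11] P. Belzig, S. Ghosal, F. Salek, and G. Smith, "Quantum broadcast channels with mutually confidential messages," arXiv:2609.26750, 2026.

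[12] M. H. Yassaee, M. R. Aref, and A. Gohari, "Achievability proof via output statistics of random binning," arXiv:1203.0730.

[13] J. Y. Tan, L. Ong, and B. Asadi, "Can Marton coding alone ensure individual secrecy?" arXiv:1906.12326.

[14] M. H. Yassaee, M. R. Aref, and A. Gohari, "A technique for deriving one-shot achievability results in network information theory," arXiv:1303.0696.

[15] C. H. Bennett, G. Brassard, C. Crépeau, and U. M. Maurer, "Generalized privacy amplification," *IEEE Trans. Inf. Theory*, vol. 41, 1995.

[16] I. Csiszár, "Almost independence and secrecy capacity," *Probl. Inf. Transm.*, vol. 32, 1996.

[17] R. Matsumoto and M. Hayashi, "Strong security and separated code constructions for the broadcast channels with confidential messages," arXiv:1010.0743.

[18] H. Tyagi and A. Vardy, "Universal hashing for information theoretic security," arXiv:1412.4958.
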